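\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{^{\sf T}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\begin{center}
{\large\bf UPPER BOUNDS FOR NONBINARY CODES BASED ON INTEGRALITY}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\small
{\bf Abstract.}
Let $A_q(n,d)$ be the largest number of words of length $n$ over a $q$-letter alphabet with pairwise
Hamming distances at least $d$.
The number of code words with prescribed letters in prescribed positions is an integer.
From this we derive, for all $q$ and $n$, an explicit inequality that sharpens the quadratic case of
Delsarte's bound on $A_q(n,3)$.
For $q=4$ and $n=6$ we combine it with a lattice estimate and a congruence argument.
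This gives $A_4(6,3)\leq 171$ and $A_4(7,3)\leq 586$, where the semidefinite bound of Litjens, Polak,
and Schrijver gives $176$ and $596$.
In total 24 tabulated upper bounds are improved, among them all open cases with $d=3$ in the tables for
$q=4$ and $q=5$.
The proofs need no computer.

}

\medskip
\noindent
{\bf Key words:} nonbinary code, single-error-correcting code, upper bounds, Delsarte, integrality\\
{\bf MSC 2020:} 94B65, 05E30, 05B15

\section{Introduction}

Write $[m]:=\{1,\ldots,m\}$, and fix integers $q\geq 2$ and $n\geq 2$.
The elements of $[q]^n$ are called {\em words}, and a set of words is a {\em code}.
The {\em distance} $d_H(v,w)$ counts the positions in which the words $v$ and $w$ differ.
A code has {\em minimum distance at least $d$} if $d_H(v,w)\geq d$ for any two distinct words $v,w$ in it,
and $A_q(n,d)$ is the largest size of such a code.

For integers $M$ and $N\geq 1$, put $\rho_N(M):=r(N-r)$, where $r\in\{0,\ldots,N-1\}$ is the remainder of $M$
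modulo $N$.
For an integer $j$ with $0\leq j\leq n-2$, define
\begin{equation}\label{par}
\begin{aligned}
&N:=q^{n-j-2}, && \alpha:=q^j\big(n(n-1)-2jnq+j(j+1)q^2\big),\\
&\beta:=(n-j)(n-j-1),\quad && \gamma:=n(n-j-1),
\end{aligned}
\end{equation}
and
\begin{equation}
F(M):=\alpha NM-\beta M^2-\gamma\rho_N(M).
\end{equation}

\begin{theorem}\label{general}
If a code in $[q]^n$ has minimum distance at least $3$ and size $M$, then for each $j=0,\ldots,n-2$:
\begin{equation}\label{main}
(q-1)F(M)\geq\rho_q(M)F(1)\geq 0.
\end{equation}
\end{theorem}

For $q=4$, $n=6$, $j=1$ this excludes $M=173$.
With more work we exclude $M=172$ as well.

\begin{theorem}\label{171}
$A_4(6,3)\leq 171$.
\end{theorem}

The two theorems imply the following bounds.
The lower bounds and the previous upper bounds are those in Brouwer's tables [5], which for $q=4$ and $q=5$
go back to [3] and [4].

\begin{center}
{\small
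\begin{tabular}{|c|c|c||r|r|r|}
\hline
&&&best lower&{\bf new upper}&best previous\\
$q$&$n$&$d$&bound known&{\bf bound}&upper bound\\
\hline\hline
3&9&3&729&{\bf 924}&937\\
3&10&3&2187&{\bf 2772}&2808\\
3&11&3&6561&{\bf 7003}&7029\\
\hline\hline
4&6&3&164&{\bf 171}&176\\
4&7&3&512&{\bf 586}&596\\
4&8&3&2048&{\bf 2254}&2340\\
4&9&3&8192&{\bf 9016}&9344\\
4&10&3&24576&{\bf 30261}&30427\\
4&11&3&77056&{\bf 108516}&109226\\
4&12&3&262144&{\bf 416590}&419430\\
\hline
4&8&4&352&{\bf 586}&611\\
4&9&4&1152&{\bf 2254}&2314\\
4&11&4&16384&{\bf 30261}&30427\\
4&12&4&65536&{\bf 108516}&109226\\
\hline\hline
5&7&3&1597&{\bf 2241}&2291\\
5&8&3&7985&{\bf 9595}&9672\\
5&9&3&31040&{\bf 43597}&44642\\
5&10&3&125000&{\bf 210100}&217013\\
5&11&3&468750&{\bf 1050500}&1085053\\
\hline
5&8&4&1225&{\bf 2241}&2291\\
5&9&4&4375&{\bf 9595}&9672\\
5&10&4&17500&{\bf 43597}&44642\\
5&11&4&78125&{\bf 210100}&217013\\
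\hline
5&11&5&15625&{\bf 43597}&44379\\
\hline
\end{tabular}}
\end{center}

To see where the gain comes from, take $q=4$, $n=6$, $d=3$.
Delsarte's bound is $179.2$.
Equality would require each choice of three letters in three positions to occur in exactly $2.8$ code words.
These numbers are integers, so they must deviate from their mean, and the deviation forces slack in
Delsarte's bound.
Theorem \ref{general} measures this slack.
For $M=172$, so little room is left that one component of the indicator function of the code has to vanish.
This yields congruences, which turn out to be contradictory.

We do not determine $A_4(6,3)$: whether it equals $164$ remains open.
Nor do we improve the bounds $A_4(7,4)\leq 155$, $A_5(7,4)\leq 489$, and $A_5(7,5)\leq 87$ of [11].

\subsection{Comparison with earlier bounds}

If the terms with $\rho_N$ and $\rho_q$ are dropped from \eqref{main}, what remains is $M\leq\alpha N/\beta$.
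This is Delsarte's linear programming bound [6] for a polynomial of degree 2, and it accounts for most
entries in the last column of the table.
Gijswijt, Schrijver, and Tanaka [7] strengthened Delsarte's bound by a semidefinite program on triples of
words.
Litjens, Polak, and Schrijver [11] passed to quadruples, and obtained $A_4(6,3)\leq 176$ and (in the journal
version) $A_4(7,3)\leq 596$.
Theorem \ref{general} uses pairs of words only, but is stronger in both cases.

The two rounding inequalities behind Theorem \ref{general} are not new in themselves.
The rounding in Proposition \ref{round} is familiar, for a single position, from Plotkin's bound, and in that
form it underlies the divisibility arguments of Polak [12].
For several positions it is used for orthogonal arrays by Gr\"omping and Xu [8, Theorem 5].
Proposition \ref{modq} is the improved Delsarte inequality, found for $q=2$ by Best, Brouwer, MacWilliams,
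Odlyzko, and Sloane [2]; for general $q$ see Ashikhmin and Simonis [1] and Kim and Toan [9].
Our proof of it adapts the one in [9].
What we add is the combination of these inequalities with Delsarte's bound for $d=3$, and the argument in
Section \ref{six}.
Lemma \ref{gap} in that section concerns short vectors in a tensor power of a lattice; for the general theory
of such vectors see Kitaoka [10].

\section{Preliminaries on projections of codes}\label{prel}

In this section we fix notation and prove the two rounding inequalities.
They hold for codes of any minimum distance.

Real functions on a finite set carry the inner product $\langle g,h\rangle:=\sum_xg(x)h(x)$, and $\one$ is
the all-one function.
For $i\in[n]$ and $g:[q]^n\to\R$, let $(E_ig)(x)$ be the mean of $g$ over the $q$ words that agree with $x$
outside position $i$.
The $E_i$ are commuting orthogonal projections.
Hence the operators
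\begin{equation}
P_S:=\prod_{i\in S}(I-E_i)\prod_{i\notin S}E_i\qquad(S\subseteq[n])
\end{equation}
project onto mutually orthogonal subspaces, and they add up to $I$.
For a function $g$ on $[q]^S$ we write $Pg:=\prod_{i\in S}(I-E_i)g$, again a function on $[q]^S$.

Let $C\subseteq[q]^n$ be a code of size $M$, with indicator function $f$.
Define
\begin{equation}
b(S):=\|P_Sf\|^2\qquad\text{and}\qquad b_t:=\sum_{|S|=t}b(S).
\end{equation}
So $b_0=M^2/q^n$, and $b_0,\ldots,b_n$ is proportional to the dual distance distribution of $C$.

For $T\subseteq[n]$ and $u\in[q]^T$, let $f_T(u)$ be the number of words in $C$ whose restriction to $T$ is
$u$.
For $x\in[q]^n$ we abbreviate $f_T(x|_T)$ to $f_T(x)$.
Then
\begin{equation}\label{proj}
\sum_{S\subseteq T}(P_Sf)(x)=\Big(\prod_{i\notin T}E_if\Big)(x)=q^{|T|-n}f_T(x).
\end{equation}
This gives
\begin{equation}\label{bS}
b(S)=q^{|S|-n}\|Pf_S\|^2,
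\end{equation}
with the norm taken on $[q]^S$.
It also gives
\[
\sum_{\emptyset\neq S\subseteq T}b(S)=q^{|T|-n}\sum_{u\in[q]^T}\big(f_T(u)-M/q^{|T|}\big)^2 .
\]
Adding this over all $T$ of size $n-s$, we obtain
\begin{equation}\label{var}
\sum_{t=1}^n\binom{n-t}{s}b_t=q^{-s}\sum_{|T|=n-s}\ \sum_{u\in[q]^T}\big(f_T(u)-M/q^{n-s}\big)^2 .
\end{equation}

We use the following elementary fact.
If integers $y_1,\ldots,y_N$ have sum $M$, then
\begin{equation}\label{int}
\sum_{a=1}^N(y_a-M/N)^2\geq\rho_N(M)/N,
\end{equation}
with equality if any two of them differ by at most 1.

\begin{proposition}\label{round}
Let $0\leq s\leq n$ and $N=q^{n-s}$.
Then $q^n\sum_{t=1}^n\binom{n-t}{s}b_t\geq\binom ns\rho_N(M)$, with equality if $M=1$.
\end{proposition}

\begin{proof}
Apply \eqref{int} to each inner sum in \eqref{var}.
\end{proof}

\begin{proposition}\label{modq}
If $S\neq\emptyset$, then $q^nb(S)\geq(q-1)^{|S|-1}\rho_q(M)$, with equality if $M=1$.
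\end{proposition}

\begin{proof}
Let $m:=|S|$.
Choose bijections $\pi_i:[q]\to\Z/q\Z$ for $i\in S$, independently and uniformly at random.
For $u\in[q]^S$ put $\pi(u):=\sum_i\pi_i(u_i)$, and for $a\in\Z/q\Z$ put $y_a:=\sum_{\pi(u)=a}f_S(u)$.

If $d_H(u,v)=e$, then $\pi(u)-\pi(v)$ is a sum of $e$ independent uniform nonzero residues.
By induction on $e$, it is $0$ with probability $\frac1q+\frac{q-1}q(1-q)^{-e}$.
The $(u,v)$-entry of $P$ is $(\frac{q-1}q)^m(1-q)^{-e}$.
Therefore
\begin{equation}
\|Pf_S\|^2=\Big(\frac{q-1}q\Big)^{m-1}\,\mathbb{E}\sum_a(y_a-M/q)^2 .
\end{equation}
Now use \eqref{int} with $N=q$, and \eqref{bS}.
\end{proof}

\section{The inequality for minimum distance 3}\label{three}

From now on $C$ has minimum distance at least 3.
Fix $j$, let $N,\alpha,\beta,\gamma$ be as in \eqref{par}, and put
\begin{equation}
\lambda_t:=(n-t-j)(n-t-j-1)\qquad(t=0,\ldots,n).
\end{equation}
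Each $\lambda_t$ is nonnegative, being a product of consecutive integers, and $\lambda_0=\beta$.
We state Delsarte's identity for weighted codes, as we will need the weights in Section \ref{six}.

\begin{lemma}\label{dels}
If $g:[q]^n\to\R$ vanishes outside $C$, then
\begin{equation}
\sum_{S\subseteq[n]}\lambda_{|S|}\|P_Sg\|^2=\alpha q^{-j-2}\|g\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $K:=\sum_iE_i$ and $Q:=(K-jI)(K-(j+1)I)$.
As $KP_S=(n-|S|)P_S$, the left hand side equals $\langle g,Qg\rangle$.
As $E_i^2=E_i$,
\[
Q=2\sum_{i<k}E_iE_k-2jK+j(j+1)I .
\]
So $Q_{v,w}=0$ if $d_H(v,w)\geq 3$, while each diagonal entry of $Q$ equals
$n(n-1)/q^2-2jn/q+j(j+1)=\alpha q^{-j-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For $t=1,\ldots,n$ define
\begin{equation}
\kappa_t:=\lambda_t-\gamma\binom{n-t}{j+2}\Big/\binom{n}{j+2}.
\end{equation}
We first check that $\kappa_t\geq 0$.
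This is clear if $n-t<j+2$.
Otherwise,
\[
\gamma\binom{n-t}{j+2}\Big/\binom{n}{j+2}=\lambda_t\prod_{i=0}^{j-1}\frac{n-t-i}{n-1-i}\leq\lambda_t,
\]
since $t\geq 1$.

Lemma \ref{dels} with $g=f$ gives $q^n\sum_{t\geq 1}\lambda_tb_t=\alpha NM-\beta M^2$.
By Proposition \ref{round} with $s=j+2$, and then by Proposition \ref{modq},
\begin{equation}\label{chain}
F(M)\geq q^n\sum_{t=1}^n\kappa_tb_t\geq\rho_q(M)\sum_{t=1}^n\kappa_t\binom nt(q-1)^{t-1}.
\end{equation}
The last sum is nonnegative and does not depend on $C$.
For a code consisting of one word, both inequalities in \eqref{chain} are equalities.
As $\rho_q(1)=q-1$, the sum therefore equals $F(1)/(q-1)$.
\end{proof}

\section{Quaternary codes of length 6}\label{six}

In this section $q=4$, and we prove Theorem \ref{171}.
In Section \ref{s41} we show that, for an integer-valued function $g$, the norm of $Pg$ is either zero or
bounded away from zero.
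In Section \ref{s42} we derive the equations that a code of size 172 would satisfy.
In Section \ref{s43} we conclude that $b_6=0$ for such a code.
In Section \ref{s44} we turn this into congruences, and in Section \ref{s45} into a contradiction.

\subsection{A gap for integer-valued functions}\label{s41}

For $r\in\Z$, let $\mu(r):=3$ if $r$ is odd, $\mu(r):=4$ if $r\equiv 2\pmod 4$, and $\mu(r):=16/3$ if
$r\equiv 0\pmod 4$.

\begin{lemma}\label{gap}
Let $g:[4]^m\to\Z$ have sum $r$.
If $Pg=0$, then $r\equiv 0\pmod 4$.
If $Pg\neq 0$, then $\|Pg\|^2\geq\mu(r)3^{m-1}/4^m\geq(3/4)^m$.
\end{lemma}

\begin{proof}
We use induction on $m$; congruences are modulo 4.
If $m=0$, then $Pg=r$, and $r^2\geq\mu(r)/3$ for $r\neq 0$.
Let $m\geq 1$.
Let $g_1,\ldots,g_4$ arise from $g$ by fixing the last letter, and let $r_1,\ldots,r_4$ be their sums.
Fixing the last letter of $Pg$ to $a$ gives $Pg_a-\frac14\sum_cPg_c$, so
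\begin{equation}
\|Pg\|^2=\tfrac14\sum_{a<c}\|P(g_a-g_c)\|^2 .
\end{equation}
Let $D$ be the set of pairs $\{a,c\}$ with $Pg_a\neq Pg_c$.
By induction, $D$ contains all pairs with $r_a\not\equiv r_c$.
If $Pg=0$, then $D=\emptyset$, and hence $r\equiv 4r_1\equiv 0$.

If $Pg\neq 0$, then $|D|\geq 3$, and by induction it suffices to show
\begin{equation}\label{mu}
\sum_{\{a,c\}\in D}\mu(r_a-r_c)\geq 3\mu(r).
\end{equation}
If three or four of the $r_a$ are congruent, then at least three pairs in $D$ have $r_a-r_c\equiv\pm r$, and
\eqref{mu} follows.
Otherwise, at least four pairs are incongruent.
So the left hand side is at least 12, which suffices unless $r\equiv 0$.
If $r\equiv 0$, the four residues have the form $e,e,e+2,e+2$ or $e,e,e+1,e-1$.
In both cases the left hand side is at least 16.
\end{proof}

By $\Delta_i$ we denote any operator of the form $g\mapsto g|_{x_i=a}-g|_{x_i=c}$, with letters $a,c\in[4]$
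that may depend on $i$.
A {\em full difference} of $g:[4]^m\to\R$ is a number of the form $\Delta_1\cdots\Delta_mg$.

\begin{lemma}\label{diff}
Let $g:[4]^m\to\Z$.
Then $Pg=0$ if and only if all full differences of $g$ are $0$.
If $Pg\neq 0$ and all full differences are divisible by $e$, then $\|Pg\|^2\geq e^2(3/4)^m$.
\end{lemma}

\begin{proof}
Let $L$ be the span of the functions that are independent of at least one position.
Both $P$ and the full differences vanish on $L$.
As $g-Pg\in L$, the condition $Pg=0$ makes all full differences $0$.
Next, let $h(u)$ be the full difference of $g$ that uses the letters $u_i$ and $1$ in position $i$.
Then $g-h\in L$, so $Pg=Ph$.
This gives the converse, and the last statement follows by applying Lemma \ref{gap} to $h/e$.
\end{proof}

\subsection{Equations for a code of size 172}\label{s42}

Subsets of $C$ again have minimum distance at least 3.
So if Theorem \ref{171} is false, there is such a code $C\subseteq[4]^6$ with $M=172$.
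We fix it for the rest of Section \ref{six}, and we take $j=1$.
Then $\alpha=56$ and
\begin{equation}\label{lam}
\tfrac12(\lambda_0,\ldots,\lambda_6)=(10,6,3,1,0,0,1).
\end{equation}
So Lemma \ref{dels} with $g=f$ reads
\begin{equation}\label{A}
6b_1+3b_2+b_3+b_6=\frac7{16}\cdot172-\frac{10\cdot172^2}{4096}=\frac{774}{256}.
\end{equation}
Define
\begin{equation}
X:=\sum_{|T|=3}\ \sum_{u\in[4]^T}\tfrac12(f_T(u)-2)(f_T(u)-3).
\end{equation}
The terms are nonnegative integers, and a term is $0$ only if $f_T(u)\in\{2,3\}$.
Each of the 20 functions $f_T$ has mean $43/16$.
Hence \eqref{var} with $s=3$ gives
\begin{equation}\label{B}
10b_1+4b_2+b_3=20\cdot\frac{11}{16}\cdot\frac5{16}+\frac X{32}=\frac{1100+8X}{256}.
\end{equation}
Five times \eqref{A} minus three times \eqref{B} yields
\begin{equation}\label{budget}
768b_2+512b_3+1280b_6+24X=570 .
\end{equation}

\subsection{The top component vanishes}\label{s43}

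\begin{proposition}\label{top}
$b_6=0$.
\end{proposition}

\begin{proof}
Suppose $b_6>0$.
As $172$ is divisible by 4, Lemma \ref{gap} gives $b_6\geq\frac{81}{256}$.
By \eqref{budget},
\[
b_2\leq\tfrac{55}{256}\qquad\text{and}\qquad 3b_2+b_3+b_6\leq\tfrac{570}{256}-4b_6\leq\tfrac{246}{256}.
\]
With \eqref{A} this implies
\begin{equation}\label{b1}
b_1\geq\tfrac{11}{32}
\end{equation}
and
\begin{equation}\label{small}
\tfrac43b_1+2b_2=\tfrac29(6b_1+3b_2)+\tfrac43b_2\leq\tfrac29\cdot\tfrac{693}{256}+\tfrac43\cdot\tfrac{55}{256}<1 .
\end{equation}

Put $p_i:=P_{\{i\}}f$ and $p:=\sum_ip_i$, and write $w_i:=b(\{i\})$ and $w_{ik}:=b(\{i,k\})$.
So $\|p\|^2=\langle f,p\rangle=b_1$.
We claim that
\begin{equation}\label{fp2}
64\langle f,p^2\rangle\geq\tfrac{27}{16}b_1 .
\end{equation}

The function $p_i$ depends on $x_i$ only.
Let $y_1,\ldots,y_4$ be its values; they have sum $0$, and $\sum_ay_a^2=w_i/1024$.
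For $z_a:=y_1+y_a$ one has $\sum_ay_a^2=z_2^2+z_3^2+z_4^2$ and $\sum_ay_a^3=3z_2z_3z_4$.
So $|\sum_ay_a^3|\leq(\sum_ay_a^2)^{3/2}/\sqrt3$, by the inequality of arithmetic and geometric means.
Since $p_i^2$ lies in the image of $P_\emptyset+P_{\{i\}}$,
\begin{equation}
64\langle f,p_i^2\rangle=64\big\langle\tfrac{172}{4096}\one+p_i,\,p_i^2\big\rangle
\geq\tfrac{43}{16}w_i-w_i\sqrt{\tfrac43w_i}.
\end{equation}
For $i\neq k$, the product $p_ip_k$ lies in the image of $P_{\{i,k\}}$, and $\|p_ip_k\|^2=w_iw_k/4096$.
Hence
\begin{equation}
64\langle f,2p_ip_k\rangle\geq-\sqrt{2w_iw_k}\sqrt{2w_{ik}}.
\end{equation}
Add these inequalities over all $i$ and all $i<k$.
As $\sum_iw_i^2+\sum_{i<k}2w_iw_k=b_1^2$, the Cauchy--Schwarz inequality gives
\[
64\langle f,p^2\rangle\geq\tfrac{43}{16}b_1-b_1\sqrt{\tfrac43b_1+2b_2}.
\]
By \eqref{small}, this proves \eqref{fp2}.

Now let $u,v\in\R^C$ be the restrictions to $C$ of $\sqrt{10/4096}\,\one$ and $\sqrt{6/b_1}\,p$.
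Extend any $g\in\R^C$ by zeros.
By Lemma \ref{dels} and \eqref{lam},
\[
\tfrac7{16}\|g\|^2\geq10\|P_\emptyset g\|^2+6\sum_i\|P_{\{i\}}g\|^2\geq\langle g,u\rangle^2+\langle g,v\rangle^2 .
\]
So the eigenvalues of $uu\T+vv\T$ are at most $\frac7{16}$.
The Gram matrix of $u$ and $v$ has the same nonzero eigenvalues, and therefore
\begin{equation}\label{gram}
\langle u,v\rangle^2\leq\big(\tfrac7{16}-\|u\|^2\big)\big(\tfrac7{16}-\|v\|^2\big).
\end{equation}
Here $\langle u,v\rangle^2=\frac{60}{4096}b_1$ and $\frac7{16}-\|u\|^2=\frac{72}{4096}$.
Moreover, $\|v\|^2=6\langle f,p^2\rangle/b_1\geq\frac{81}{512}$ by \eqref{fp2}.
So \eqref{gram} gives
\[
b_1\leq\tfrac{72}{60}\cdot\tfrac{143}{512}=\tfrac{429}{1280}<\tfrac{11}{32},
\]
contradicting \eqref{b1}.
\end{proof}

\subsection{Congruences}\label{s44}

We write $f_i,f_{ik},f_{ikl}$ for $f_{\{i\}},f_{\{i,k\}},f_{\{i,k,l\}}$.
Expanding $P_{[6]}=\prod_i(I-E_i)$, we get from \eqref{proj} and Proposition \ref{top} that
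$\sum_{T\subseteq[6]}(-4)^{|T|}f_T(x)=0$ for each $x\in[4]^6$.
The terms with $|T|\geq 4$ are divisible by 256.
After division by 4, for each $x$:
\begin{equation}\label{cong}
43-\sum_if_i(x)+4\sum_{i<k}f_{ik}(x)-16\sum_{i<k<l}f_{ikl}(x)\equiv 0\pmod{64}.
\end{equation}
Read modulo 4, this says that the four values of $f_i$ have the same remainder $c_i\in\{0,1,2,3\}$, and that
\begin{equation}\label{c1}
c_1+\cdots+c_6\equiv 3\pmod 4 .
\end{equation}
Applying $\Delta_i\Delta_k$ and $\Delta_i\Delta_k\Delta_l$ to \eqref{cong}, for distinct $i,k,l$, gives
\begin{align}
&\Delta_i\Delta_kf_{ik}\equiv 4\sum_{l\neq i,k}(\Delta_i\Delta_kf_{ikl})(x_l)\pmod{16},\label{c2}\\
&\Delta_i\Delta_k\Delta_lf_{ikl}\equiv 0\pmod 4 .\label{c3}
\end{align}

Call a pair or triple $S\subseteq[6]$ {\em active} if $b(S)>0$.

\begin{lemma}\label{facts}\mbox{}
\begin{itemize}
\item[\rm(i)] An active pair has $b(S)\geq\frac9{256}$, and an active triple has $b(S)\geq\frac{27}{256}$.
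\item[\rm(ii)] An active pair that lies in no active triple has $b(S)\geq\frac9{16}$.
\item[\rm(iii)] If $T$ is an active triple, then $f_T$ has a value outside $\{2,3\}$.
\item[\rm(iv)] If $c_i$ and $c_k$ have the same parity, then $\{i,k\}$ is active.
\item[\rm(v)] If $c_l$ is even and neither $\{i,l\}$ nor $\{k,l\}$ is active, then $\{i,k,l\}$ is active.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{c2} and \eqref{c3}, the full differences of $f_S$ are divisible by 4.
So $b(S)\geq4^{|S|-6}\cdot16\cdot(3/4)^{|S|}=3^{|S|}/256$, by \eqref{bS} and Lemma \ref{diff}.

(ii) Let $S=\{i,k\}$ and $\delta:=\Delta_i\Delta_kf_{ik}$.
For each $l\notin S$, the function $\Delta_i\Delta_kf_{ikl}$ of $x_l$ is constant, by Lemma \ref{diff}.
Its values add up to $\delta$, so it equals $\delta/4$.
Now \eqref{c2} becomes $\delta\equiv4\delta\pmod{16}$.
So all full differences of $f_S$ are divisible by 16, and we conclude as in (i).

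(iii) Suppose that $g:=f_T-2$ has values in $\{0,1\}$, and put $\varepsilon:=(-1)^g$.
By a {\em square} we mean a subset of $[4]^3$ given by two letters in each of two positions and one letter in
the remaining position.
Its {\em translates} arise by changing that one letter.
Call a square {\em alternating} if $g$ differs on any two of its words at distance 1.
This holds if and only if the double difference of $g$ on the square is $2$ modulo 4.
So by \eqref{c3}, translates of alternating squares are alternating.

As $T$ is active, some full difference of $g$ is nonzero, hence equal to $\pm4$.
We may assume that it uses the letters $1,2$ in each position, so that all squares in $\{1,2\}^3$ are
alternating.
Translating $\{1,2\}\times\{1,2\}\times\{1\}$ shows that
\[
\varepsilon(x,y,z)=(-1)^{x+y}\varepsilon_3(z)\qquad\text{for $x,y\in\{1,2\}$ and $z\in[4]$},
\]
with $\varepsilon_3:[4]\to\{\pm1\}$ nonconstant.
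Next translate the squares $\{1\}\times\{1,2\}\times\{z,z'\}$ with $\varepsilon_3(z)\neq\varepsilon_3(z')$.
The function $(-1)^y\varepsilon_3(z)\varepsilon(x,y,z)$ is constant on each translate, and for fixed $x$ these
translates form a connected cover of $\{x\}\times\{1,2\}\times[4]$.
So
\[
\varepsilon(x,y,z)=\varepsilon_1(x)(-1)^y\varepsilon_3(z)\qquad\text{for $y\in\{1,2\}$ and $x,z\in[4]$},
\]
with $\varepsilon_1$ nonconstant.
In the same way, translating the squares $\{x,x'\}\times\{1\}\times\{z,z'\}$ with
$\varepsilon_1(x)\neq\varepsilon_1(x')$ and $\varepsilon_3(z)\neq\varepsilon_3(z')$ gives
$\varepsilon(x,y,z)=\varepsilon_1(x)\varepsilon_2(y)\varepsilon_3(z)$ on $[4]^3$, with three nonconstant factors.
Hence $|\sum\varepsilon|\leq 2^3$.
However, $\sum g=172-128=44$, so that $\sum\varepsilon=64-88=-24$.

(iv) If $\{i,k\}$ is not active, then \eqref{proj} gives $4f_{ik}(x)=f_i(x)+f_k(x)-43$.
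So $c_i+c_k$ is odd.

(v) If none of $\{i,l\}$, $\{k,l\}$, $\{i,k,l\}$ is active, then \eqref{proj} gives
$16f_{ikl}(x)=4f_{ik}(x)+f_l(x)-43$.
So $c_l=3$.
\end{proof}

\subsection{Counting active pairs and triples}\label{s45}

\begin{proof}[Proof of Theorem \ref{171}]
Let $a_2$ and $a_3$ be the numbers of active pairs and of active triples.
Roman numerals refer to Lemma \ref{facts}.
By (i) and (iii), each active pair contributes at least 27 to the left hand side of \eqref{budget}, and each
active triple at least $54+24=78$.
So
\begin{equation}\label{count}
27a_2+78a_3\leq570 .
\end{equation}
Call a position $i$ {\em even} or {\em odd} according to the parity of $c_i$.
By (iv), $a_2\geq6$.

Each active pair lies in an active triple.
Indeed, a pair that does not contributes at least 432 to \eqref{budget}, by (ii).
Together with five other active pairs this makes at least 567, so that $a_3=0$.
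But then each of the active pairs contributes at least 432, which is impossible.

Consequently $a_2\leq3a_3$.
If $a_2\geq10$, then $a_3\geq4$, contradicting \eqref{count}.
So $a_2\leq9$.
By \eqref{c1}, the number of odd positions is 1, 3, or 5.
Five positions of equal parity would give $a_2\geq10$, by (iv).
So there are three even and three odd positions.
Let $z:=a_2-6\leq3$.
Of the nine pairs consisting of an even and an odd position, exactly $z$ are active.

For an even position $l$, let $d_l$ be the number of inactive pairs containing $l$.
The three numbers $d_l$ add up to $9-z$.
By (v), any two inactive pairs containing $l$ span an active triple.
The number of triples obtained in this way is
\[
\sum_{l\text{ even}}\binom{d_l}2\geq\sum_{l\text{ even}}(2d_l-3)=9-2z .
\]
The only active pair in such a triple consists of two odd positions.
So the $3+z$ active pairs that contain an even position must lie in other active triples, of which there are
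therefore at least $(3+z)/3$.
Hence $a_3\geq10-\frac53z$, and
\[
27a_2+78a_3\geq27(6+z)+78\big(10-\tfrac53z\big)=942-103z\geq633 .
\]
This contradicts \eqref{count}.
\end{proof}

\section{How to obtain the bounds in the table}

To prove $A_q(n,3)\leq M-1$, it suffices to exclude codes of size exactly $M$.
In each of the following rows, $(q-1)F(M)<\rho_q(M)F(1)$, so that Theorem \ref{general} excludes this size.

\begin{center}
{\footnotesize
\begin{tabular}{|c|c|c||r|r|r|r||r|r|r|c|}
\hline
$q$&$n$&$j$&$\alpha$&$\beta$&$\gamma$&$N$&$M$&$F(M)$&$F(1)$&$\rho_q(M)$\\
\hline\hline
3&9&2&162&42&54&243&925&$-20148$&26256&2\\
3&11&3&540&56&77&729&7004&301998&337548&2\\
\hline
4&6&1&56&20&24&64&173&932&2052&3\\
4&7&1&72&30&35&256&587&7389&9477&3\\
4&8&1&96&42&48&1024&2255&$-13242$&49158&3\\
4&10&2&416&56&70&4096&30262&1429368&1417230&4\\
4&11&2&480&72&88&16384&108517&$-1364592$&6422544&3\\
4&12&2&576&90&108&65536&416591&22719186&30670866&3\\
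\hline
5&7&1&110&30&35&625&2242&26570&46880&6\\
5&8&1&130&42&48&3125&9596&74296&256256&4\\
5&9&1&160&56&63&15625&43598&1749228&1515632&6\\
5&10&1&200&72&80&78125&210101&$-1183392$&9375008&4\\
\hline
\end{tabular}}
\end{center}

The bound on $A_4(6,3)$ in the introduction is Theorem \ref{171}.
The bounds on $A_3(10,3)$, $A_4(9,3)$, and $A_5(11,3)$ follow from $A_q(n,d)\leq qA_q(n-1,d)$, obtained by
splitting a code according to its last letter.
The bounds for $d=4$ and $d=5$ follow from $A_q(n,d)\leq A_q(n-1,d-1)$, obtained by deleting the last letter.

\section*{References}
{\small
\begin{itemize}
\setlength{\itemsep}{0mm}
\item[{[1]}] A. Ashikhmin, J. Simonis,
On the Delsarte inequalities,
{\em Linear Algebra and its Applications} 269 (1998) 197--217.

\item[{[2]}] M.R. Best, A.E. Brouwer, F.J. MacWilliams, A.M. Odlyzko, N.J.A. Sloane,
Bounds for binary codes of length less than 25,
{\em IEEE Transactions on Information Theory} 24 (1978) 81--93.

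\item[{[3]}] G.T. Bogdanova, A.E. Brouwer, S.N. Kapralov, P.R.J. \"Osterg{\aa}rd,
Error-correcting codes over an alphabet of four elements,
{\em Designs, Codes and Cryptography} 23 (2001) 333--342.

\item[{[4]}] G.T. Bogdanova, P.R.J. \"Osterg{\aa}rd,
Bounds on codes over an alphabet of five elements,
{\em Discrete Mathematics} 240 (2001) 13--19.

\item[{[5]}] A.E. Brouwer,
Tables of general ternary, quaternary, and 5-ary codes,
\url{https://www.win.tue.nl/~aeb/codes/ternary-1.html},
\url{https://www.win.tue.nl/~aeb/codes/quaternary-1.html},
\url{https://www.win.tue.nl/~aeb/codes/5ary-1.html}.

\item[{[6]}] P. Delsarte,
{\em An Algebraic Approach to the Association Schemes of Coding Theory},
Philips Research Reports Supplements 10, 1973.

\item[{[7]}] D. Gijswijt, A. Schrijver, H. Tanaka,
New upper bounds for nonbinary codes based on the Terwilliger algebra and semidefinite programming,
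{\em Journal of Combinatorial Theory, Series A} 113 (2006) 1719--1731.

\item[{[8]}] U. Gr\"omping, H. Xu,
Generalized resolution for orthogonal arrays,
{\em Annals of Statistics} 42 (2014) 918--939; arXiv:1405.7145.

\item[{[9]}] H.K. Kim, P.T. Toan,
New inequalities for $q$-ary constant-weight codes,
arXiv:1212.6453.

\item[{[10]}] Y. Kitaoka,
{\em Arithmetic of Quadratic Forms},
Cambridge University Press, Cambridge, 1993.

\item[{[11]}] B. Litjens, S. Polak, A. Schrijver,
Semidefinite bounds for nonbinary codes based on quadruples,
{\em Designs, Codes and Cryptography} 84 (2017) 87--100; arXiv:1602.02531.

\item[{[12]}] S.C. Polak,
New nonbinary code bounds based on divisibility arguments,
{\em Designs, Codes and Cryptography} 86 (2018) 861--874.
\end{itemize}
}

\end{document}
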